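\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
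\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\centerline{\LARGE\bf Classification of Quantum Homogeneous}
\bigskip
\centerline{\LARGE\bf Spaces by Lagrangian Subalgebras}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the formal quantum homogeneous spaces of any quantization of a
finite dimensional complex Lie bialgebra, in terms of Lagrangian subalgebras
of the double. As a consequence, every quantum coisotropic subgroup has a
pre-quantum section and is determined by a line in the spinor module, and every
quantized germ of a projective homogeneous space has a homogeneous coordinate
ring.
\end{abstract}

\tableofcontents

\section{Introduction}

The Poisson homogeneous spaces of a Poisson group $G$ are classified by a
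theorem of Drinfeld \cite{dr4}. The Poisson structures on $G/H$ compatible
with the action correspond to the Lagrangian subalgebras $\fl$ of the double
$\fg\oplus\fg^*$ which meet $\fg$ exactly in $\fh$. The subgroup $H$ is
coisotropic when $\fh\oplus\fh^\perp$ is such a subalgebra.

\medskip

For the groups themselves, the passage from the Poisson setting to the quantum
one is understood in both directions \cite{ek2}. For homogeneous spaces there
are many constructions, see for instance \cite{dgs,ee,eks,kst}. Etingof and
Kazhdan \cite{ek1} quantized the space $D/L$, where $D$ is the double group.
This space contains $G/H$ as an orbit, of codimension $\dim H$.

\medskip

The converse problem is to find all quantum homogeneous spaces. The answers we
know of concern particular families: semisimple orbits \cite{dgs}, nilpotent
orbits \cite{lo}, symmetric spaces \cite{dnty} and, in infinite dimension,
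twisted Yangians \cite{lu}. The general theory takes the quantum space as an
input. Thus the quantum duality principle (QDP) of Ciccoli and Gavarini
\cite{cg} starts from a quantum coisotropic subgroup. Its projective version,
due to Ciccoli, Fioresi and Gavarini \cite{cfg}, needs a quantum section as
well.

\medskip

In this paper we prove the quantum analogue of Drinfeld's theorem. Let $U$ be
any quantization of a finite dimensional complex Lie bialgebra $\fg$, and let
$G/H$ be any formal Poisson homogeneous space. We obtain the following.

\medskip

{\it (1)} Every $U$-equivariant quantization of $G/H$ is a quotient of the
Etingof--Kazhdan algebra of a Lagrangian subalgebra $\fl$ over $\C[[\hbar]]$,
which is unique up to conjugation (Theorem \ref{pairs}).

\smallskip

{\it (2)} The quantizations are classified by the Lagrangian subalgebras which
satisfy $\binom{\dim\fh}{2}$ equations, up to a deformed conjugation by $G$
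(Theorem \ref{main}). These equations deform the condition
$\dim(\fl\cap\fg)=\dim\fh$ and are given by an explicit recursion. The
condition of being a Lagrangian subalgebra keeps its classical form.

\smallskip

{\it (3)} The quantum coisotropic subgroups are in bijection with the
Lagrangian subalgebras lying on a deformation of the Grassmannian of $\fg$.
This description is symmetric in $\fg$ and $\fg^*$, and the symmetry is the QDP
(Theorems \ref{coiso} and \ref{qdp}).

\smallskip

{\it (4)} When $H$ is parabolic, every quantization comes from a flat graded
deformation of the anticanonical ring of $G/H$ (Theorem \ref{proj}).

\smallskip

{\it (5)} Every quantum coisotropic subgroup is determined by a line in a
$U$-module of rank $2^{\dim\fg}$, which deforms the Pl\"ucker line of $\fh$.
This line provides a pre-quantum section (Theorem \ref{pluecker}).

\medskip

The construction of $\fl$ uses Davydov's full centre of a module algebra
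\cite{da}, see also \cite{lw}. It is suggested by the correspondence between
module categories and Lagrangian algebras for fusion categories \cite{dmno}.
We show that the full centre of a quantum homogeneous space is a flat
deformation of the functions on $D/L$, and that removing a twist makes it an
ordinary commutative algebra. Then $\fl$ is the stabilizer of a point.

\medskip

We work formally, both in $\hbar$ and near the base point, as in \cite{cg}. We
do not study whether the equations in {\it (2)} always have a solution. In the
last section we solve them in some cases, and we show by an example that they
cannot be replaced by the classical ones.

\section{The classical setting}

\subsection{Formal homogeneous spaces}\label{formal}

Let $\fa$ be a Lie algebra over a commutative $\C$-algebra $S$, and let $\fb$
be a subalgebra such that $\fb$ and $\fa/\fb$ are free of finite rank. Put
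$$
\cO(\fa,\fb):=\Hom_S\big(U(\fa)/\fb\,U(\fa),S\big),\qquad (uf)(u'):=f(u'u),
$$
with the product dual to the coproduct of $U(\fa)$. By the PBW theorem this is
a power series ring. The Lie algebra $\fa$ acts on it transitively by
derivations, and $\fb$ is the stabilizer of the origin $o$, given by
$f(o):=f(1)$.

Conversely, suppose that $\fa$ acts transitively on a power series ring, with
stabilizer $\fb$. Then $f\mapsto\big(u\mapsto (uf)(o)\big)$ identifies this
ring with $\cO(\fa,\fb)$. The same formula identifies an equivariant free
module of finite rank, with fibre $M$ at $o$, with $\Hom_{U(\fb)}(U(\fa),M)$.

\subsection{Lagrangian subalgebras}\label{lagr}

Let $(\fg,\delta)$ be a complex Lie bialgebra of dimension $n$, and let
$\fd_0=\fg\oplus\fg^*$ be its double, with invariant form $\langle\ ,\ \rangle$.
Let $e_j$, $e^j$ be dual bases of $\fg$, $\fg^*$. Fix a subalgebra
$\fh\subseteq\fg$ of dimension $s$ and codimension $m$, and a Poisson
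homogeneous structure on $A_0:=\cO(\fg,\fh)$. This is a Poisson bracket such
that
$$
x\{a,b\}=\{xa,b\}+\{a,xb\}+{\textstyle\sum}\,(x'a)(x''b),
\qquad \delta(x)={\textstyle\sum}\,x'\otimes x''.
$$
It is determined by its value at $o$, that is by the map
$\pi:\fh^\perp\to\fg/\fh$ with $\big(\pi(d_oa)\,b\big)(o)=\{a,b\}(o)$.
Drinfeld's Lagrangian subalgebra \cite{dr4} is
$$
\fl_0:=\big\{\,x+\alpha \;\big|\; x\in\fg,\ \alpha\in\fh^\perp,\
x\equiv-\pi(\alpha) \bmod \fh\,\big\}.
$$
Set $Z_0:=\cO(\fd_0,\fl_0)$. Since $\fl_0\cap\fg=\fh$, restriction to $U(\fg)$
is a surjection $Z_0\to A_0$. Its kernel $I_0$ is the ideal of the $\fg$-orbit
of the origin.

Choose a basis $h_1,\dots,h_s$ of $\fh$ and complete it by $x_1,\dots,x_m$ to a
basis of $\fg$. Let $\eta_a$, $\xi_i$ be the dual basis of $\fg^*$. The $x_i$
and the $\eta_a$ span a Lagrangian complement $\fc$ of $\fl_0$. The Lagrangian
subspaces $\fl$ transversal to $\fc$ correspond to skew forms on $\fl_0$.
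Therefore the functions
\begin{equation}\label{eab}
e_{ab}(\fl):=\text{the $\eta_b$-coordinate of $h_a$ in }\fd_0/\fl\cong\fc
\qquad (a<b)
\end{equation}
are part of a coordinate system on the Lagrangian Grassmannian. Their zero
locus is the Schubert stratum $\Sigma$ where $\dim(\fl\cap\fg)=s$.

\section{Quantum groups and quantum homogeneous spaces}

\subsection{Quantum groups}

Put $R:=\C[[\hbar]]$. An $R$-module is {\sl topologically free} if it is torsion
free, separated and complete for the $\hbar$-adic topology. A submodule
$M'\subseteq M$ is {\sl saturated} if $M'\cap\hbar M=\hbar M'$. Tensor products
and enveloping algebras over $R$ are $\hbar$-adically completed. We omit
summation signs in tensors, and $\sigma$ denotes the flip.

Let $U=U_+$ be any quantized universal enveloping (QUE) algebra with classical
limit $\fg$. We need two results of Drinfeld.

\begin{theorem}\label{drinfeld}
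(a) {\rm\cite[\S 13]{dr1}} There is a quasitriangular QUE algebra $(\D,\cR)$
with classical limit $\fd_0$, the quantum double of $U$. It contains as Hopf
subalgebras $U_+$ and a QUE algebra $U_-$, which specialize to $U(\fg)$ and
$U(\fg^*)$. Moreover
$$
\cR=1+\hbar\rho,\qquad \rho\in U_+\otimes U_-,\qquad
\rho\equiv{\textstyle\sum_j}\,e_j\otimes e^j \pmod\hbar .
$$

(b) {\rm\cite[\S 3]{dr2}, \cite[Theorems A, B]{dr3}} There are a Lie algebra
$\fd$, free over $R$, with $\fd/\hbar\fd=\fd_0$, a symmetric invariant tensor
$t\in\fd\otimes\fd$, an algebra isomorphism $\D\cong U(\fd)$ which is the
identity modulo $\hbar$, and a counital twist $J\equiv 1 \pmod\hbar$, such that
\begin{gather*}
\Delta(u)=J^{-1}\Delta_0(u)J,\qquad \cR=J_{21}^{-1}e^{\hbar t/2}J,\\
\Phi\cdot(\Delta_0\otimes\id)(J)\,J_{12}=(\id\otimes\Delta_0)(J)\,J_{23}.
\end{gather*}
Here $\Delta_0$ is the usual coproduct of $U(\fd)$, and
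$\Phi=\Phi(\hbar t_{12},\hbar t_{23})$ is the Knizhnik--Zamolodchikov
associator.
\end{theorem}

Part {\it (b)} is Drinfeld's classification of quasitriangular quasi-Hopf QUE
algebras up to twist, applied to $\D$. Of $\Phi$ we only use that it is a
noncommutative power series which equals $1$ on commuting arguments. The tensor
$t$ reduces to $\sum_j(e_j\otimes e^j+e^j\otimes e_j)$. Hence it defines a
nondegenerate invariant form $\langle\ ,\ \rangle$ on $\fd$. We shall also use
\begin{equation}\label{hex}
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12},
\end{equation}
and the fact that the product $U_+\otimes U_-\to\D$ is bijective.

\subsection{Quantum homogeneous spaces and coisotropic subgroups}

\begin{definition}
A {\sl quantization} of $A_0$, or {\sl quantum homogeneous space}, is a
topologically free $U$-module algebra $A$ with a $\fg$-equivariant Poisson
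isomorphism $A/\hbar A\cong A_0$. The bracket on $A/\hbar A$ is induced by
$\hbar^{-1}[\ ,\ ]$. An {\sl equivalence} is an isomorphism of module algebras
which induces the identity of $A_0$.
\end{definition}

The dual $U^*=\Hom_R(U,R)$ is a $U$-module algebra, for convolution and the
action $(uf)(u')=f(u'u)$.

\begin{definition}
A {\sl quantum coisotropic subgroup} with limit $\fh$ is given by a closed,
saturated, $U$-stable subalgebra $A\subseteq U^*$ whose reduction modulo
$\hbar$ is $\cO(\fg,\fh)$.
\end{definition}

\begin{remark}\label{pointed}
{\it (a)} This is one of the four equivalent descriptions in
\cite[\S 2.7]{cg}. The one used in \cite{cfg} is the closed left ideal and
coideal $\cI\subseteq U^*$ generated by the $a\in A$ with $a(1)=0$. Our left
and right conventions agree with those of \cite{cg,cfg} once the coproduct of
$U^*$ is reversed.

{\it (b)} Evaluation at $1$ is a character $\epsilon:A\to R$. So the bracket of
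$A_0$ vanishes at $o$, and $\fl_0=\fh\oplus\fh^\perp$. Conversely, a character
$\epsilon$ of a quantization $A$ embeds it in $U^*$, by
$a\mapsto(u\mapsto\epsilon(ua))$. Quantum coisotropic subgroups are thus the
same as equivalence classes of pairs $(A,\epsilon)$.
\end{remark}

\subsection{Braided commutative algebras}

A $\D$-module algebra with product $\mu$, also written $\star$, is {\sl braided
commutative} if $\mu=\mu\sigma\cR$. Explicitly,
\begin{equation}\label{bc}
f\star f'=(\cR_2f')\star(\cR_1f),\quad\text{that is}\quad
[f,f']=\hbar\,(\rho_2f')\star(\rho_1f).
\end{equation}
The ``if'' part of the next statement is the observation behind
\cite[\S 2.3]{ek1} and \cite[Proposition 1]{ls}. We need its converse.

\begin{proposition}\label{deq}
Let $Z$ be a topologically free $\D$-module with a unital product $\mu$, the
unit being invariant, and put $\mu_0:=\mu J^{-1}$. Then $(Z,\mu)$ is a braided
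commutative $\D$-module algebra if and only if $\mu_0$ is commutative and
associative, $\fd$ acts by derivations of $\mu_0$, and $\mu_0t=0$.
\end{proposition}

\begin{proof}
Put $\mu_L=\mu_0(\mu_0\otimes\id)$ and $\mu_R=\mu_0(\id\otimes\mu_0)$. By
Theorem \ref{drinfeld}{\it (b)}, $\mu$ is $\D$-linear exactly when $\fd$ acts by
derivations of $\mu_0$. Braided commutativity and associativity then read
$$
\mu_0=\mu_0\sigma e^{\hbar t/2},\qquad \mu_L=\mu_R\Phi .
$$
Write $\Phi=1+\hbar t_{12}P+\hbar t_{23}P'$. If $\mu_0$ has the stated
properties, then $\mu_L=\mu_R$ kills both $t_{12}$ and $t_{23}$, and the two
identities follow.

Conversely, assume the two identities. Iterating the first gives
$\mu_0(e^{\hbar t}-1)=0$. Now $e^{\hbar t}-1$ is $\hbar t$ times an invertible
element, and $Z$ is torsion free. Hence $\mu_0t=0$, and so $\mu_0=\mu_0\sigma$.
It follows that $\mu_Lt_{12}=0$ and $\mu_Rt_{23}=0$. Therefore
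$$
\mu_L-\mu_R=\hbar\,\mu_Rt_{12}P=-\hbar\,(\mu_L-\mu_R)\,t_{12}P .
$$
So $\mu_L-\mu_R$ is divisible by all powers of $\hbar$, and it vanishes.
\end{proof}

Let $\cL$ be the set of Lagrangian subalgebras $\fl\subset\fd$ which reduce to
$\fl_0$. They are direct summands of $\fd$. For $\fl\in\cL$, the product
$\mu_0$ of $\cO(\fd,\fl)$ satisfies $\mu_0t=0$. Indeed $\mu_0t$ is
$\fd$-linear, and its values vanish at $o$ because
$t\in\fl\otimes\fd+\fd\otimes\fl$.

\begin{definition}
The {\sl Etingof--Kazhdan algebra} $Z_\fl$ is $\cO(\fd,\fl)$ with the product
$\star=\mu_0J$. A {\sl quantum orbit} is a $U$-stable two-sided ideal
$I\subset Z_\fl$ which reduces to $I_0\subset Z_0$ and such that $Z_\fl/I$ is
topologically free.
\end{definition}

For a quantum orbit $I$, the algebra $Z_\fl/I$ is a quantization of $A_0$. In
fact \eqref{bc} gives $\{f,f'\}=\sum_j(e_jf)(e^jf')$ on $Z_0$, and by the
definition of $\fl_0$ the induced bracket on $A_0$ has the value $\pi$ at $o$.

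The group $\cG:=\exp(\hbar\fd)$ acts on $\cL$ by
$\fl^\gamma:=\gamma^{-1}\fl\gamma$. The formula $(T_\gamma f)(u):=f(\gamma u)$
defines an isomorphism of $\D$-module algebras
$T_\gamma:Z_\fl\to Z_{\fl^\gamma}$, which is the identity for
$\gamma\in\exp(\hbar\fl)$. So $\cG$ acts on the pairs $(\fl,I)$.

\begin{lemma}\label{iso}
Every isomorphism of $\D$-module algebras $T:Z_\fl\to Z_{\fl'}$, with
$\fl,\fl'\in\cL$, is equal to $T_\gamma$ for some $\gamma\in\cG$.
\end{lemma}

\begin{proof}
Since $T$ commutes with $J$, it respects $\mu_0$. So $f\mapsto(Tf)(o)$ is an
$R$-point of the power series ring $\cO(\fd,\fl)$. In exponential coordinates
on a complement of $\fl$, we see that it is $f\mapsto f(\gamma)$ for some
$\gamma\in\cG$. Then $(Tf)(u)=(T(uf))(o)=f(\gamma u)$.
\end{proof}

\subsection{The full centre}

Let $A$ be a quantization of $A_0$. The coinduced module $\cE:=\Hom_U(\D,A)$ is
a $\D$-module algebra, with $(uf)(x)=f(xu)$ and
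$(ff')(x)=f(x_{(1)})f'(x_{(2)})$. Restriction identifies it with
$\Hom_R(U_-,A)$. Hence it is topologically free, and its reduction
$\cE_0=\cO(\fd_0,\fh)$ is a power series ring in $n+m$ variables.

\begin{definition}
The {\sl full centre} $Z(A)$ is the set of $f\in\cE$ such that
\begin{equation}\label{centre}
a\,f(x)=f(\cR_2x)\,(\cR_1a)\qquad\text{for all } a\in A,\ x\in\D .
\end{equation}
\end{definition}

This makes sense because $\cR\in U\otimes U_-$. The first of the next two
statements is formal, cf.~\cite{da}. The second one depends on transitivity.

\begin{lemma}\label{centrealg}
$Z(A)$ is a braided commutative $\D$-module algebra, and $f\mapsto f(1)$ is a
morphism of $U$-module algebras $Z(A)\to A$.
\end{lemma}

\begin{proof}
Clearly $Z(A)$ is a submodule containing $1$, and evaluation at $1$ is a
morphism. For $f,f'\in Z(A)$, with $\cR'$ a second copy of $\cR$, we get from
\eqref{hex}
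$$
a\,f(x_{(1)})f'(x_{(2)})=f(\cR_2x_{(1)})\,f'(\cR'_2x_{(2)})\,(\cR'_1\cR_1a)
=(ff')(\cR_2x)\,(\cR_1a).
$$
So $Z(A)$ is a subalgebra. The map $\mu-\mu\sigma\cR$ on $Z(A)\otimes Z(A)$ is
$\D$-linear. Its values vanish at $x=1$ by \eqref{centre}, so it is zero.
\end{proof}

\begin{proposition}\label{flat}
$Z(A)$ is a closed saturated submodule of $\cE$, and its reduction modulo
$\hbar$ is $Z_0=\cO(\fd_0,\fl_0)\subseteq\cE_0$.
\end{proposition}

\begin{proof}
The first claim is clear from \eqref{centre}. Both sides of \eqref{centre} are
$U$-linear maps $A\otimes\D\to A$, and $A\otimes U_-$ generates $A\otimes\D$
topologically as a $U$-module. So it is enough to impose \eqref{centre} for
$x\in U_-$. By \eqref{hex} the formulas
$$
(a\cdot f)(x)=a\,f(x),\qquad (f\cdot a)(x)=f(\cR_2x)(\cR_1a)\qquad(x\in U_-)
$$
make $\cE=\Hom_R(U_-,A)$ an $A$-bimodule, and $Z(A)$ is the centre of this
bimodule. The operator $f\mapsto\hbar^{-1}(a\cdot f-f\cdot a)$ reduces to the
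derivation $X_a$ of $\cE_0$ given by
$$
(X_af)(x)=\{a,f(x)\}-{\textstyle\sum_j}\,f(e^jx)\,(e_ja)
\qquad(x\in U(\fg^*)).
$$
The bimodule axioms give $X_{ab}=aX_b+bX_a$ and $[X_a,X_b]=X_{\{a,b\}}$.

The value of $X_a$ at the origin is $\pi(d_oa)-d_oa\in\fd_0/\fh$. So if
$y_1,\dots,y_m$ are coordinates of $A_0$, the $X_{y_i}$ are a frame of an
involutive distribution, whose fibre at the origin is $\fl_0/\fh$. Also
$X_a=\sum_i(\partial a/\partial y_i)X_{y_i}$. By the formal Frobenius theorem
the common kernel $K$ of the $X_a$ is the ring of power series in $n$ of the
coordinates of $\cE_0$.

The reduction of $Z(A)$ is contained in $K$. Conversely, a lift $f\in\cE$ of an
element of $K$ satisfies $a\cdot f-f\cdot a\in\hbar^{k+1}\cE$ for all $a$, with
$k=1$. Given any $f$ with this property for some $k\geq1$, put
$$
\theta(a):=\hbar^{-k-1}(a\cdot f-f\cdot a) \bmod \hbar .
$$
Then $\theta:A_0\to\cE_0$ is a derivation, and
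$X_a\theta(b)-X_b\theta(a)=\theta(\{a,b\})$. In other words
$X_{y_i}\mapsto\theta(y_i)$ is a closed $1$-form along the leaves. By the formal
Poincar\'e lemma there is $f'\in\cE$ whose reduction $\bar f'$ satisfies
$\theta(a)=X_a\bar f'$ for all $a$. Then $f-\hbar^kf'$ has the same property
with $k+1$ in place of $k$. Passing to the limit, we see that $Z(A)$ reduces
onto $K$.

In particular $K$ is $\fd_0$-stable. The differentials at $o$ of its elements
vanish on $\fl_0$, so $K\subseteq\cO(\fd_0,\fl_0)$. Equality holds because $K$
contains all power series in $n$ functions with independent differentials.
\end{proof}

We can now attach a Lagrangian subalgebra to every quantization.

\begin{theorem}\label{pairs}
The map $(\fl,I)\mapsto Z_\fl/I$ induces a bijection from the $\cG$-orbits of
pairs, consisting of $\fl\in\cL$ and a quantum orbit $I\subset Z_\fl$, to the
equivalence classes of quantizations of $A_0$.
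\end{theorem}

\begin{proof}
The map is well defined, since $T_\gamma$ is the identity modulo $\hbar$.

Let $A$ be a quantization. By Lemma \ref{centrealg} and Propositions \ref{deq}
and \ref{flat}, $(Z(A),\mu_0)$ is a commutative flat deformation of $Z_0$. It is
therefore a power series ring in $n$ variables over $R$, and $\fd$ acts on it
transitively. Choose an $R$-point, and let $\fl$ be its stabilizer. This is a
subalgebra and a direct summand of $\fd$, it reduces to $\fl_0$, and
$(Z(A),\mu_0)\cong\cO(\fd,\fl)$. The identity $\mu_0t=0$ says that $t$ has zero
image in $(\fd/\fl)^{\otimes2}$, that is $\fl^\perp\subseteq\fl$. As $\fl$ has
rank $n$, it is Lagrangian. Thus $Z(A)\cong Z_\fl$. Evaluation $Z(A)\to A$
reduces to the restriction $Z_0\to A_0$. So it is onto, and its kernel is a
quantum orbit.

Now let $A=Z_\fl/I$. The map $f\mapsto(x\mapsto xf+I)$ is a morphism of
$\D$-module algebras $Z_\fl\to\cE$. It lands in $Z(A)$ by \eqref{bc}, and it is
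an isomorphism onto $Z(A)$ because it is so modulo $\hbar$. Hence an
equivalence $Z_\fl/I\cong Z_{\fl'}/I'$ lifts to an isomorphism
$Z_\fl\cong Z_{\fl'}$ taking $I$ to $I'$. We conclude by Lemma \ref{iso}.
\end{proof}

\section{The classification}\label{class}

It remains to find the quantum orbits. We first define the equations, and then
show that they are the only conditions.

\subsection{The deformed incidence equations}

The completed local ring of the Lagrangian Grassmannian of $\fd$ at $\fl_0$ is a
power series ring over $R$. Let $\cS$ be its quotient by the equations saying
that the tautological subspace is a subalgebra. Then $\cL$ is the set of
$R$-points of $\cS$. In this subsection $(S,\fl)$ is either $\cS$ with the
tautological subalgebra, or $R$ with some $\fl\in\cL$. We denote by $\fm$ the
maximal ideal of $S$, and we put $Z:=\cO(\fd\otimes S,\fl)$, with the product
$\star=\mu_0J$. All constructions commute with the maps $\cS\to R$.

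Lift $x_i$ and $\eta_a$ to $\fd$, keeping the same names. Also choose lifts
$\hat x\in U$ of the elements $x\in\fg$, linearly in $x$. We identify $Z$ with
$S[[y_1,\dots,y_m,z_1,\dots,z_s]]$ by evaluating on
$$
\gamma(y,z):=\exp\big({\textstyle\sum_a}z_a\eta_a\big)\,
\exp\big({\textstyle\sum_i}y_ix_i\big).
$$
In these coordinates $\sum_iy_ix_i$ acts as the Euler operator
$\Eu=\sum_iy_i\,\partial/\partial y_i$. In $Z_0=Z/\fm Z$ we have
$I_0=(z_1,\dots,z_s)$, so that $A_0=\C[[y]]$. Moreover
\begin{equation}\label{dz}
(vz_b)(o)=\langle v,h_b\rangle\qquad(v\in\fd_0),
\end{equation}
because both sides vanish on $\fl_0$ and they agree on $\fc$.

For $\varphi=(\varphi_1,\dots,\varphi_s)$ with $\varphi_a\in\fm[[y]]$, put
$$
g_a:=z_a-\varphi_a(y),\qquad
I_\varphi:={\textstyle\bigoplus_a}\,S[[y,z_1,\dots,z_a]]\star g_a .
$$
We have $Z=S[[y]]\oplus I_\varphi$, since this holds modulo $\fm$ and the
modules involved are flat and $\fm$-adically complete. Let
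$p_\varphi:Z\to S[[y]]$ be the projection. If $\theta=\varphi'-\varphi$ has
coefficients in $\fm^k$, substituting $g_b=g_b'+\theta_b$ in the decomposition
of $f$ gives
\begin{equation}\label{var}
p_{\varphi'}(f)\equiv p_\varphi(f)+
\sum_b\theta_b\,\frac{\partial f}{\partial z_b}\Big|_{z=0}\pmod{\fm^{k+1}}.
\end{equation}

\begin{lemma}\label{radial}
For every $w=(w_1,\dots,w_s)$ with $w_a\in\fm$ there is a unique
$\varphi=\varphi^w$ with $\varphi(0)=w$ and
\begin{equation}\label{gauge}
Q_a(\varphi):={\textstyle\sum_i}\,y_i\,p_\varphi(\hat x_ig_a)=0
\qquad(a=1,\dots,s).
\end{equation}
If $w'\equiv w \pmod{\fm^k}$, then
$\varphi^{w'}-\varphi^w\equiv w'-w\pmod{\fm^{k+1}}$.
\end{lemma}

\begin{proof}
Since $\Eu\,z_a=0$, we have $Q(\varphi)\equiv0\pmod\fm$. For the same reason,
\eqref{var} gives
$$
Q(\varphi+\theta)\equiv Q(\varphi)-\Eu\,\theta\pmod{\fm^{j+1}}
$$
whenever $\theta$ has coefficients in $\fm^j$. The operator $\Eu$ is invertible
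on series without constant term. So the iteration
$\varphi\mapsto\varphi+\Eu^{-1}Q(\varphi)$, started at the constant $w$,
converges to a solution. If two solutions differ by $\theta$ with coefficients
in $\fm^j$, the same congruence gives $\theta\equiv\theta(0)\pmod{\fm^{j+1}}$.
Induction on $j$ proves uniqueness and the last claim.
\end{proof}

\begin{definition}
For $\varphi=\varphi^w$ we put $I(w):=I_\varphi$ and
$$
E_{ab}(\fl,w):=p_\varphi(\hat h_ag_b)\big|_{y=0}\in S .
$$
For $S=\cS$ and $w=0$ we write simply $E_{ab}\in\cS$.
\end{definition}

Modulo $\hbar\cS$ the product $\star$ is the ordinary one and $\varphi^0=0$.
Hence $E_{ab}$ is congruent to the function $e_{ab}$ of \eqref{eab}. Lift the
$E_{ab}$, $a<b$, to the formal Lagrangian Grassmannian, preserving this
congruence. They define a smooth deformation $\Sigma_\hbar$ of $\Sigma$, and
$$
\cL\cap\Sigma_\hbar=\{\,\fl\in\cL\mid E_{ab}(\fl)=0\ \text{ for all } a<b\,\}.
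$$

\subsection{Quantum orbits}

From now on $S=R$ and $Z=Z_\fl$. Fix $w\in(\hbar R)^s$, write
$p=p_{\varphi^w}$, and put $I^{(k)}:=I(w)+\hbar^kZ$. Note that $I^{(1)}$ is a
$U$-stable ideal, being the preimage of $I_0$.

\begin{lemma}\label{key}
Suppose that $I^{(k)}$ is a $U$-stable left ideal, where $k\geq1$. Then
$E_{ab}(\fl,w)\in\hbar^kR$. Define a bilinear form on $\fh$ by
$\omega(h_a,h_b):=\hbar^{-k}E_{ab}(\fl,w)\bmod\hbar$.

(a) $\omega$ is skew, and it is a $2$-cocycle of $\fh$.

(b) If $\omega=0$, then $I^{(k+1)}$ is a $U$-stable left ideal.

(c) If some character $\chi:Z\to R$ kills all the $g_a$, then $\omega=0$.

(d) Replacing $w$ by $w+\hbar^kw'$, with $w'\in\C^s=\fh^*$, leaves $I^{(k)}$
unchanged and adds $w'([\ ,\ ])$ to $\omega$.
\end{lemma}

\begin{proof}
The first assertion holds because $I^{(k)}=p^{-1}(\hbar^kR[[y]])$.

\smallskip
{\it Step 1: $I^{(k+1)}$ is a left ideal.} By \eqref{bc},
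$$
[g_a,g_b]=\hbar K_{ab},\qquad K_{ab}:=(\rho_2g_b)\star(\rho_1g_a)\in I^{(k)} .
$$
It is enough to show $Z\star g_a\subseteq I^{(k+1)}$, which we do by descending
induction on $a$. Any $f\in Z$ can be written as $f'+\sum_{b>a}f_b\star g_b$
with $f'\in R[[y,z_1,\dots,z_a]]$. Then
$$
f\star g_a=f'\star g_a+\sum_{b>a}(f_b\star g_a)\star g_b
+\hbar\sum_{b>a}f_b\star K_{ba},
$$
and each term lies in $I^{(k+1)}$.

\smallskip
{\it Step 2: the failure of stability is a cocycle.} For $u\in U$ and
$f\in I^{(k+1)}$ put
$$
c_u(f):=\hbar^{-k}p(uf)\bmod\hbar\ \in A_0 .
$$
This depends only on the reductions of $u$ in $U(\fg)$ and of $f$ in $I_0$. Let
$x,x'\in\fg$. As $\hat x$ is primitive modulo $\hbar$, we have
$\hat x(f'\star f)\equiv f'\star\hat xf$ modulo $I^{(k+1)}$ for all $f'\in Z$.
So $c_x$ belongs to the normal module $\cN:=\Hom_{Z_0}(I_0,A_0)$. This is a free
$A_0$-module of rank $s$, on which $\fg$ acts by
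$(x\cdot\nu)(f)=x\,\nu(f)-\nu(xf)$.

Decompose $\hat x'f$ along $I(w)\oplus R[[y]]$ and apply $\hat x$. We find
$c_{xx'}(f)=c_x(x'f)+x\,c_{x'}(f)$, whence
\begin{equation}\label{coc}
c_{[x,x']}=x\cdot c_{x'}-x'\cdot c_x .
\end{equation}
By definition $\omega(h_a,h_b)=c_{h_a}(z_b)(o)$, and \eqref{gauge} gives
$\sum_iy_ic_{x_i}=0$.

\smallskip
{\it Step 3: proof of (a), (c) and (d).} By Step 1, the reduction of
$\hbar^{-k}p(K_{ab})$ is $\sum_j(e^jz_b)|_{z=0}\;c_{e_j}(z_a)$. By \eqref{dz},
its value at $o$ is $\omega(h_b,h_a)$. Since $K_{ab}=-K_{ba}$, the form $\omega$
is skew. A character $\chi$ as in {\it (c)} kills $I(w)$ and $K_{ab}$, and it
reduces to evaluation at $o$. This proves {\it (c)}.

By \eqref{dz} again, $z_b\mapsto h_b$ is an isomorphism of $\fh$-modules from
the fibre of $I_0$ at $o$ to $\fh$. So \eqref{coc} says that
$h\mapsto\omega(h,\,\cdot\,)$ is a $1$-cocycle of $\fh$ with values in $\fh^*$.
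For a skew form this is the $2$-cocycle identity, which proves {\it (a)}. The
same isomorphism takes $h_az_b$ to $[h_a,h_b]$. Together with \eqref{var} and
Lemma \ref{radial}, this gives {\it (d)}.

\smallskip
{\it Step 4: proof of (b).} By \eqref{coc} there is a linear map
$\tilde c:U(\fg)\to\cN$ with $\tilde c(1)=0$ and $\tilde c(ux)=u\cdot c_x$ for
$x\in\fg$. If $\omega=0$, then $c_h$ vanishes at $o$ for all $h\in\fh$. So
$u\mapsto\tilde c(u)(o)$ is $U(\fh)$-linear. By \S\ref{formal} it is an element
$\nu\in\cN$, with $\nu(o)=0$ and $x\cdot\nu=c_x$ for all $x\in\fg$. Now
$$
0={\textstyle\sum_i}\,y_i\,(x_i\cdot\nu)(z_a)=\Eu\big(\nu(z_a)\big).
$$
So each $\nu(z_a)$ is constant, hence zero, and all the $c_x$ vanish. Thus
$I^{(k+1)}$ is stable under the $\hat x$, which generate $U$ topologically.
\end{proof}

\begin{proposition}\label{orbits}
The map $w\mapsto I(w)$ is a bijection from the set of $w\in(\hbar R)^s$ such
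that $E_{ab}(\fl,w)=0$ for all $a<b$, to the set of quantum orbits in $Z_\fl$.
\end{proposition}

\begin{proof}
If the equations hold, Lemma \ref{key}{\it (a),(b)} shows inductively that all
the $I^{(k)}$ are $U$-stable left ideals. So is their intersection $I(w)$. It is
two-sided by \eqref{bc}, and $Z/I(w)\cong R[[y]]$ as an $R$-module.

Conversely, a quantum orbit $I$ satisfies $Z=R[[y]]\oplus I$. So there is a
unique $\varphi$ with all $g_a\in I$. Then $I_\varphi\subseteq I$, hence
$I_\varphi=I$. Stability gives $p_\varphi(ug_a)=0$ for all $u\in U$. Therefore
$\varphi=\varphi^w$ for $w=\varphi(0)$, and the equations hold.
\end{proof}

We call $w$ the {\sl position} of the pair $(\fl,I(w))$. The pair is
{\sl centred} if $w=0$.

\begin{lemma}\label{move}
Let $v\in\fd$ and $k\geq1$. The action of $\gamma=\exp(\hbar^kv)$ changes the
position $w_a$ of a pair into $w_a-\hbar^k\langle\bar v,h_a\rangle$ modulo
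$\hbar^{k+1}$, where $\bar v\in\fd_0$ is the reduction of $v$.
\end{lemma}

\begin{proof}
In coordinates $T_\gamma g_a=z_a-\varphi_a+\hbar^kf_a$, where
$f_a(o)\equiv\langle\bar v,h_a\rangle\pmod\hbar$ by \eqref{dz}. Let $\varphi'$
and $p'$ belong to the new pair. Applying $p'$ gives
$0=\varphi'_a-\varphi_a+\hbar^kp'(f_a)$. Now put $y=0$.
\end{proof}

The elements $\gamma(y,z)$, with $y\in(\hbar R)^m$ and $z\in(\hbar R)^s$, are a
system of representatives of $\exp(\hbar\fl)\backslash\cG$. Given a pair and
given $y$, Lemma \ref{move} shows, order by order, that there is exactly one $z$
such that $\gamma(y,z)$ makes the pair centred. When the pair is $(\fl,I(0))$,
with $\fl\in\cL\cap\Sigma_\hbar$, we write
$$
\fl\diamond y:=\fl^{\gamma(y,z)}\in\cL\cap\Sigma_\hbar .
$$
This operation deforms the conjugation of $\fl$ by $G$. Combining Theorem
\ref{pairs} with Proposition \ref{orbits}, we arrive at our main result.

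\begin{theorem}\label{main}
For every $\fl\in\cL\cap\Sigma_\hbar$, the algebra $A_\fl:=Z_\fl/I(0)$ is a
quantization of $A_0$. Every quantization of $A_0$ is equivalent to one of
these. Two of them, $A_\fl$ and $A_{\fl'}$, are equivalent if and only if
$\fl'=\fl\diamond y$ for some $y\in(\hbar R)^m$.
\end{theorem}

\begin{proof}
By Proposition \ref{orbits} the centred pairs are the $(\fl,I(0))$ with
$\fl\in\cL\cap\Sigma_\hbar$. We have just seen that every $\cG$-orbit of pairs
contains a centred one, and that the other centred pairs in it are obtained by
$\diamond$.
\end{proof}

\section{The Quantum Duality Principle (QDP)}

\subsection{Classification of quantum coisotropic subgroups}

In this section $\fh$ is coisotropic and $\fl_0=\fh\oplus\fh^\perp$. A braided
commutative algebra also satisfies $\mu=\mu\sigma\cR_{21}^{-1}$, and
$\cR_{21}^{-1}\in U_-\otimes U_+$ is congruent to
$1-\hbar\sum_je^j\otimes e_j$ modulo $\hbar^2$. So the study of quantum orbits
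in Section \ref{class} applies to $(U_-,\fh^\perp)$ in place of $(U_+,\fh)$,
with the same algebras $Z_\fl$. The sign plays no role there.

We denote by $I_+$ and $I_-$ quantum orbits for $U_+$ and $U_-$, and by
$\Sigma^*_\hbar$ the analogue of $\Sigma_\hbar$. The equations of
$\Sigma_\hbar$ and $\Sigma_\hbar^*$ together are part of a coordinate system.
Hence
$$
\mathrm{Gr}_\hbar:=\Sigma_\hbar\cap\Sigma^*_\hbar
$$
is smooth of relative dimension $sm$. It reduces to the set of subspaces
$\fh'\oplus\fh'^\perp$, that is to the Grassmannian of $\fg$ near $\fh$.

\begin{lemma}\label{char}
The formula $\Ker\chi=I_++I_-$ gives a bijection between the characters $\chi$
of $Z_\fl$ and the pairs of quantum orbits $(I_+,I_-)$. Moreover $I_\pm$ is the
only quantum orbit for $U_\pm$ contained in $\Ker\chi$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character. The values $\chi(g_a)$ lie in $\hbar R$. By Lemma
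\ref{radial}, adding $\hbar^kw'$ to $w$ changes them by $-\hbar^kw'_a$ modulo
$\hbar^{k+1}$. So there is exactly one $w$ for which they all vanish. By Lemma
\ref{key}{\it (b),(c)}, $I(w)$ is a quantum orbit. The same argument applies to
$U_-$.

It remains to show that $Z_\fl/(I_++I_-)\cong R$ for any two quantum orbits. The
reductions $\bar I_\pm$ are generated by complementary parts of a coordinate
system of $Z_0$. So $Z_\fl=R+I_++I_-$ by completeness, and the quotient is a
nonzero cyclic $R$-module. Also $\bar I_+\cap\bar I_-=\bar I_+\bar I_-$. Suppose
that $f_++f_-\in\hbar Z_\fl$, with $f_\pm\in I_\pm$. Then $f_+$ is congruent
modulo $\hbar$ to some $f\in I_+\star I_-\subseteq I_+\cap I_-$. As the $I_\pm$
are saturated, $f_+-f\in\hbar I_+$ and $f_-+f\in\hbar I_-$. So $I_++I_-$ is
saturated, and the quotient is torsion free.
\end{proof}

\begin{theorem}\label{coiso}
The quantum coisotropic subgroups of $U$ with limit $\fh$ are in bijection with
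the Lagrangian subalgebras $\fl\in\cL\cap\mathrm{Gr}_\hbar$. If $\chi$ is the
character defined by the two centred quantum orbits in $Z_\fl$, the subgroup
attached to $\fl$ is the image of
$$
Z_\fl\longrightarrow U^*,\qquad f\longmapsto\big(u\mapsto\chi(uf)\big).
$$
\end{theorem}

\begin{proof}
By Remark \ref{pointed}, Theorem \ref{pairs} and Lemma \ref{char}, quantum
coisotropic subgroups correspond to $\cG$-orbits of triples $(\fl,I_+,I_-)$. By
Lemma \ref{move}, $\exp(\hbar^kv)$ changes the two positions by
$-\hbar^k\langle\bar v,h_a\rangle$ and $-\hbar^k\langle\bar v,\xi_i\rangle$
modulo $\hbar^{k+1}$. The $h_a$ and the $\xi_i$ are a basis of $\fl_0$, so these
pairings are coordinates on $\fd_0/\fl_0$. Hence exactly one element of
$\exp(\hbar\fl)\backslash\cG$ makes both positions vanish. Every orbit therefore
contains exactly one triple with both quantum orbits centred. By Proposition
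\ref{orbits}, such triples correspond to the points of
$\cL\cap\mathrm{Gr}_\hbar$.
\end{proof}

\subsection{The dual subgroup}

The same $\fl$ and $\chi$ give two subalgebras
$A_\pm=Z_\fl/I_\pm\subseteq U_\pm^*$. They quantize $G/H$ and $G^*/H^\perp$.
Let us compare them through the QDP.

By the construction of the double, the map $j:U_+^*\to U_-$,
$j(a)=a(\cR_1)\cR_2$, identifies the algebra $U_-$ with Drinfeld's algebra
$(U_+^*)^\vee$. The recipe of \cite{cg,cfg} attaches to $A_+$ the closed
subalgebra $A_+^\vee\subseteq U_-$ generated by the $\hbar^{-1}j(a)$, where
$a\in A_+$ and $a(1)=0$. It quantizes $U(\fh^\perp)$.

\begin{theorem}\label{qdp}
$A_-$ is the algebra of $A_+^\vee$-invariant functions, that is
$$
A_-=\big\{\,b\in U_-^*\ \big|\ b\big(j(a)u\big)=a(1)\,b(u)\ \text{ for all }
a\in A_+,\ u\in U_-\,\big\}.
$$
Thus a quantum coisotropic subgroup and its dual come from the same Lagrangian
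subalgebra.
\end{theorem}

\begin{proof}
Let $a\in A_+$ and $b\in A_-$ be the images of $f,f'\in Z_\fl$. By \eqref{bc},
$$
b\big(j(a)u\big)=\chi(\cR_1f)\,\chi(\cR_2uf')=\chi(f\star uf')=a(1)\,b(u).
$$
So $A_-$ is contained in the right-hand side $B$, which is saturated. The
elements $\hbar^{-1}j(a)$ with $a(1)=0$ reduce onto $\fh^\perp$. Hence the
reduction of $B$ lies in $\cO(\fg^*,\fh^\perp)$, which is the reduction of
$A_-$. Thus $B=A_-+\hbar B$, and $B=A_-$ by completeness.
\end{proof}

\section{Quantum line bundles and projective homogeneous spaces}

\subsection{Quantum line bundles}

Let $\fl_0$ be arbitrary again. Take $\fl\in\cL$ and a character
$\lambda:\fl\to R$, and put
$$
\Gamma_k:=\{\,f\in U(\fd)^*\mid f(xu)=k\lambda(x)f(u)\ \text{ for }x\in\fl\,\},
\qquad\Gamma:={\textstyle\bigoplus_{k\geq0}}\,\Gamma_k .
$$
This is a commutative graded algebra for the product $\mu_0$ dual to
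$\Delta_0$, and each $\Gamma_k$ is free of rank one over
$\Gamma_0=\cO(\fd,\fl)$.

\begin{proposition}\label{bundle}
For every quantum orbit $I\subset Z_\fl$, the sum
$B:=\bigoplus_k\Gamma_k/(\Gamma_k\star I)$ is a graded $U$-module algebra. Its
component $B_k$ is a free right module of rank one over $B_0=Z_\fl/I$, and
$$
B_k/\hbar B_k=\{\,f\in U(\fg)^*\mid f(hu)=k\lambda(h)f(u)\ \text{ for }
h\in\fh\,\},
$$
where $\lambda$ is reduced modulo $\hbar$. The product reduces to the usual one.
\end{proposition}

\begin{proof}
Let $l_i$ be a basis of $\fl$, let $l^i$ be the dual basis of a Lagrangian
complement, and put $v=\sum_i\lambda(l_i)l^i$. For $x,x'\in\fl$ we have
$\langle[v,x],x'\rangle=\lambda([x,x'])=0$. So $[v,x]\in\fl$, and
$\lambda([v,x])=\langle v,[v,x]\rangle=0$. Therefore $(\partial f)(u):=f(vu)$ is
a derivation of $\Gamma$ of degree zero, which commutes with $\fd$.

Let $N$ be the degree operator, and $\tau:=N\otimes\partial+\partial\otimes N$.
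Then $\mu_0t=\mu_0\tau$, because both sides are $\fd$-linear and they agree at
$u=1$. The operators $\tau_{12}$, $\tau_{23}$ commute with each other and with
$t_{12}$, $t_{23}$. So the triple product $\mu_L$ satisfies
$\mu_L\Phi=\mu_L\Phi(\hbar\tau_{12},\hbar\tau_{23})=\mu_L$. Hence
$\star=\mu_0J$ makes $\Gamma$ a $\D$-module algebra.

The operator $\kappa=e^{\hbar\partial/2}$ is an automorphism of it. Following
\cite{zh}, we twist the product:
$$
f*f':=\kappa^k(f)\star f'\qquad(f'\in\Gamma_k).
$$
This is again a module algebra. For $f\in\Gamma_0$ and $f'\in\Gamma_k$,
$$
(\cR_2f')*(\cR_1f)=\mu_0e^{\hbar t/2}J(f\otimes f')
=\mu_0e^{\hbar\tau/2}J(f\otimes f')=f*f'.
$$
Each $\Gamma_k$ is a free right $Z_\fl$-module of rank one, as one sees modulo
$\hbar$. In particular $\Gamma_k*I=\Gamma_k\star I$ is closed, and the last
identity shows that it contains $I*\Gamma_k$. So $\Gamma\star I$ is a two-sided
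$U$-stable ideal for $*$, and all the claims follow.
\end{proof}

There is a canonical choice of $\lambda$, which comes with a supply of
sections. We recall some facts on spinors (see \cite{me}). The Clifford algebra
of $\fd$ is $\mathrm{End}(V)$, with $V$ free of rank $2^n$ and
$V/\hbar V=\bigwedge\fg^*$. Through $\ad:\fd\to\mathfrak{so}(\fd)$ and the spin
representation, $V$ is a $\fd$-module, hence a $U$-module. For a Lagrangian
subspace $\fl$, the quotient of $V$ by the image of Clifford multiplication by
$\fl$ has rank one. The quotient map $\psi\in V^*$ is the {\sl pure spinor} of
$\fl$. It defines a closed embedding of the Lagrangian Grassmannian in
$\mathbb P(V^*)$. The pure spinor of $\fh\oplus\fh^\perp$ is the Pl\"ucker vector
$h_1\wedge\dots\wedge h_s$.

If $\fl$ is a subalgebra, then for the spin action
$$
\psi(xv)=\lambda(x)\psi(v),\qquad
\lambda(x)=-\tfrac12\tr(\ad x|_\fl)\qquad(x\in\fl,\ v\in V).
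$$
We fix this $\lambda$ from now on. We get a $\D$-linear map
$$
V\longrightarrow\Gamma_1,\qquad v\longmapsto f_v,\qquad f_v(u):=\psi(uv).
$$
Fix $v_0\in V$ with $\psi(v_0)$ invertible. Then $f_0:=f_{v_0}$ is a basis of the
right $Z_\fl$-module $\Gamma_1$. Since $\fl_0/\fh\cong\fh^\perp$, the reduction
of $\lambda$ is equal on $\fh$ to $\tr\ad_{\fg/\fh}-\frac12\tr\ad_\fg$. So $B_1$
quantizes the anticanonical bundle, the action being twisted by a character of
$\fg$.

\subsection{The projective case}

Suppose that $\fh$ is parabolic, that is, it contains a maximal solvable
subalgebra of $\fg$. We do not assume $\fg$ reductive. Then $A_0$ is the
completed local ring of a flag variety $X$ of $\fg/\mathrm{rad}\,\fg$.

\begin{theorem}\label{proj}
Let $A$ be any quantization of $A_0$, and write $A=Z_\fl/I$. Let
$P=\bigoplus_kP_k$ be the $R$-subalgebra of $B$ generated by the image of $V$.
Then $P$ is a graded $U$-module algebra, each $P_k$ is free of finite rank, and
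$$
P/\hbar P\;\cong\;{\textstyle\bigoplus_{k\geq0}}\,H^0\big(X,K_X^{-k}\big).
$$
The fractions $f_0^{-k}f$, $f\in P_k$, are dense in $A$ for the topology of its
maximal ideal.
\end{theorem}

\begin{proof}
Each $P_k$ is a $U$-submodule of finite rank. Let $P_k'$ be its saturation in
$B_k$. Elements of $P'_k$ which are independent modulo $\hbar$ are independent
over $R$. So $P'_k/\hbar P'_k$ is a finite dimensional $\fg$-submodule of
$B_k/\hbar B_k$, and $P'_k$ is finitely generated.

The radical of $\fg$ acts on $B_k/\hbar B_k$ by scalars. By Frobenius
reciprocity and the Borel--Weil theorem, the only nonzero finite dimensional
submodule is the simple module $H^0(X,K_X^{-k})$. The image of $P_k$ in
$B_k/\hbar B_k$ is nonzero, as it contains $f_0^k$. So $P_k$ and $P'_k$ both
reduce onto this module, and $P_k=P'_k$ by Nakayama's lemma. Finally, the
fractions reduce to all regular functions on the affine open set $f_0\neq0$ of
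$X$, and these are dense in $A_0$.
\end{proof}

\subsection{The Pl\"ucker line}

Let $\fh$ be any coisotropic subalgebra, and let $A\subseteq U^*$ be the quantum
coisotropic subgroup given by $\fl$ and $\chi$. Define $\chi_1:\Gamma_1\to R$ by
$\chi_1(f_0\star f):=\chi(f)$, and put
$$
\psi_A(v):=\chi_1(f_v)\qquad(v\in V).
$$
Up to a unit, $\psi_A$ is the natural map $V\to\Gamma_1\otimes_{Z_\fl}R$. So the
line $R\psi_A\subseteq V^*$ does not depend on $v_0$, and it does not change when
$\cG$ acts on $(\fl,\chi)$. We call it the {\sl Pl\"ucker line} of $A$.

\begin{theorem}\label{pluecker}
(a) The Pl\"ucker line reduces to the line of $h_1\wedge\dots\wedge h_s$.
Distinct quantum coisotropic subgroups have distinct Pl\"ucker lines.

(b) The matrix coefficient $d\in U^*$, $d(u):=\psi_A(uv_0)$, satisfies $d(1)=1$
and
$$
\Delta(d)\in d\otimes d+\cI\otimes U^*,
$$
where $\cI$ is the ideal of Remark \ref{pointed} and the tensor product is
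completed in the weak topology. So $d$ is a pre-quantum section, in the formal
version of {\rm\cite[Definition 3.5]{cfg}}.
\end{theorem}

\begin{proof}
{\it (a)} We repeat the construction over $\cS$, for the tautological subalgebra.
Let $g_1,\dots,g_n$ be the elements given by Lemma \ref{radial} with $w=0$, for
$U_+$ and for $U_-$ together. They form a system of coordinates of $Z$, so
$$
Z=\cS\oplus{\textstyle\bigoplus_j}\,\cS[[g_1,\dots,g_j]]\star g_j .
$$
Let $\tilde\chi:Z\to\cS$ be the projection. Write $f_v=f_0\star f$ with $f\in Z$,
and put $\tilde\psi(v):=\tilde\chi(f)$. At a point of
$\cL\cap\mathrm{Gr}_\hbar$, the map $\tilde\chi$ specializes to $\chi$, and
$\tilde\psi$ to $\psi_A$.

Modulo $\hbar\cS$ all the $g_j$ vanish at $o$. So $\tilde\chi$ becomes evaluation
at $o$, and $\tilde\psi$ becomes the tautological pure spinor $\psi/\psi(v_0)$.
Since pure spinors embed the Lagrangian Grassmannian, the coordinates of
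$\tilde\psi$ generate $\cS/\hbar\cS$ topologically. Hence they generate $\cS$
topologically over $R$, and they separate its $R$-points. We conclude by Theorem
\ref{coiso}. Subgroups with different limits are already separated modulo
$\hbar$.

{\it (b)} Let $u\in U$, and write $uf_0=f_0\star f$. Let $a\in A$ be the image of
$f$. For $u'\in U$,
$$
d(u'u)=\chi_1\big(u'(f_0\star f)\big)
=\chi_1(u'_{(1)}f_0)\,\chi(u'_{(2)}f)=(da)(u').
$$
Taking $u'=1$ gives $a(1)=d(u)$. Hence $ud-d(u)\,d=d\,(a-a(1))\in\cI$ for all $u$,
which is the claim.
\end{proof}

\section{Examples: semisimple stabilizers, conjugacy classes and a nilpotent
orbit}

\subsection{Semisimple stabilizers}

\begin{corollary}
If $H^2(\fh,\C)=0$, then every $Z_\fl$ with $\fl\in\cL$ contains a quantum orbit.
If $H^1(\fh,\C)=0$, it contains at most one. In particular, for any $\fg$, any
$U$ and any semisimple $\fh$, the equivalence classes of quantizations of $A_0$
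are in bijection with $\cL/\cG$.
\end{corollary}

\begin{proof}
If $H^2(\fh,\C)=0$, Lemma \ref{key}{\it (a),(d)} lets us choose $w$ order by
order so that $\omega=0$ at each step. If the positions of two quantum orbits
first differ by $\hbar^kw'$, then $w'$ vanishes on $[\fh,\fh]$ by Lemma
\ref{key}{\it (d)}. Now apply Theorem \ref{pairs}.
\end{proof}

\subsection{Simple groups}

Let $\fg$ be simple, with the standard structure or any Belavin--Drinfeld
structure, and let $U$ be any quantization of it. Then $\fd_0=\fg\oplus\fg$, and
$\fd\cong\fd_0[[\hbar]]$ by rigidity. The form on $\fd$ is $c_1$ times the
Killing form on the first summand and $-c_2$ times the Killing form on the
second. Theorem \ref{pairs}, applied to $A=R$, gives a Lagrangian deformation of
the diagonal. This is the graph of an automorphism, so $c_1=c_2$.

Thus every quantum homogeneous space of $U$ determines a Lagrangian subalgebra of
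$(\fg\oplus\fg)[[\hbar]]$ for the usual form. Karolinsky's classification
\cite{ka} applies to it over an algebraic closure of $\C((\hbar))$. It attaches
to the quantum space two parabolic subalgebras and an isometric isomorphism
between the semisimple parts of their Levi factors.

Suppose now that $\fl_0$ is the graph of an automorphism of $\fg$. This is the
case of the conjugacy classes, twisted or not, and it includes the symmetric
spaces. All derivations of $\fg$ are inner, so $\cL$ is the single orbit of
$\fl_0[[\hbar]]$. Hence all quantizations of such a space are quotients of one
algebra, the quantized formal neighbourhood of a point of $(G\times G)/L\cong G$.
When $\fl_0=\fh\oplus\fh^\perp$, all quantum coisotropic subgroups with limit
$\fh$ come from characters of this algebra. For symmetric pairs, compare
\cite{dnty}.

\subsection{A nilpotent orbit}

One may ask whether Theorem \ref{main} holds with $\Sigma$ and ordinary
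conjugation in place of $\Sigma_\hbar$ and $\diamond$. For
$U=U(\fg)[[\hbar]]$ this would put the quantizations in bijection with the
equivariant Poisson deformations over $R$. Known results on $W$-algebras show
that this fails.

Let $\fg$ be of type $G_2$, with $\delta=0$. Let $A_0$ be the germ of the
coadjoint orbit of a short root vector $e$, with its symplectic bracket. An
equivariant Poisson deformation of $A_0$ is Hamiltonian. So it is the germ of a
family of coadjoint orbits of constant dimension through $e$. The orbit of $e$ is
rigid, which means that it is the only sheet containing $e$. Hence the
deformation is trivial.

On the other hand, the finite $W$-algebra of $e$ has two one dimensional
representations \cite{gru}. By \cite{lo} they give two equivariant quantizations
of $A_0$, whose quantum moment maps have different kernels. Since $\fg$ is
semisimple, the quantum moment map is unique, so the two are not equivalent. This
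space therefore has one Poisson deformation and at least two quantizations.

\begin{thebibliography}{99}

\bibitem{cfg} N.~Ciccoli, R.~Fioresi, F.~Gavarini, {\it Quantization of
projective homogeneous spaces and duality principle}, arXiv:0801.4033.

\bibitem{cg} N.~Ciccoli, F.~Gavarini, {\it A quantum duality principle for
coisotropic subgroups and Poisson quotients}, Adv.~Math. {\bf 199} (2006),
104--135.

\bibitem{da} A.~Davydov, {\it Centre of an algebra}, Adv.~Math. {\bf 225} (2010),
319--348.

\bibitem{dmno} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, {\it The Witt
group of non-degenerate braided fusion categories}, J.~Reine Angew.~Math.
{\bf 677} (2013), 135--177.

\bibitem{dnty} K.~De Commer, S.~Neshveyev, L.~Tuset, M.~Yamashita,
{\it Comparison of quantizations of symmetric spaces: cyclotomic
Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, Forum Math.~Pi
{\bf 11} (2023).

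\bibitem{dgs} J.~Donin, D.~Gurevich, S.~Shnider, {\it Double quantization on some
orbits in the coadjoint representations of simple Lie groups}, Comm.~Math.~Phys.
{\bf 204} (1999), 39--60.

\bibitem{dr1} V.~G.~Drinfeld, {\it Quantum groups}, Proc.~ICM (Berkeley, 1986),
AMS, 1987, 798--820.

\bibitem{dr2} V.~G.~Drinfeld, {\it Quasi-Hopf algebras}, Leningrad Math.~J.
{\bf 1} (1990), 1419--1457.

\bibitem{dr3} V.~G.~Drinfeld, {\it On quasitriangular quasi-Hopf algebras and a
group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$},
Leningrad Math.~J. {\bf 2} (1991), 829--860.

\bibitem{dr4} V.~G.~Drinfeld, {\it On Poisson homogeneous spaces of Poisson--Lie
groups}, Theoret.~Math.~Phys. {\bf 95} (1993), 524--525.

\bibitem{ee} B.~Enriquez, P.~Etingof, {\it Quantization of classical dynamical
$r$-matrices with nonabelian base}, arXiv:math/0311224.

\bibitem{eks} B.~Enriquez, Y.~Kosmann-Schwarzbach, {\it Quantum homogeneous
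spaces and quasi-Hopf algebras}, arXiv:math/9912243.

\bibitem{ek1} P.~Etingof, D.~Kazhdan, {\it Quantization of Poisson algebraic
groups and Poisson homogeneous spaces}, arXiv:q-alg/9510020.

\bibitem{ek2} P.~Etingof, D.~Kazhdan, {\it Quantization of Lie bialgebras, II},
Selecta Math. (N.S.) {\bf 4} (1998), 213--231.

\bibitem{gru} S.~M.~Goodwin, G.~R\"ohrle, G.~Ubly, {\it On $1$-dimensional
representations of finite $W$-algebras associated to simple Lie algebras of
exceptional type}, arXiv:0905.3714.

\bibitem{ka} E.~Karolinsky, {\it A classification of Poisson homogeneous spaces
of complex reductive Poisson--Lie groups}, Banach Center Publ. {\bf 51} (2000),
103--108.

\bibitem{kst} E.~Karolinsky, A.~Stolin, V.~Tarasov, {\it Equivariant quantization
of Poisson homogeneous spaces and Kostant's problem}, arXiv:0908.0349.

\bibitem{lw} R.~Laugwitz, C.~Walton, {\it Braided commutative algebras over
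quantized enveloping algebras}, arXiv:1901.08980.

\bibitem{ls} D.~Li-Bland, P.~\v Severa, {\it On deformation quantization of
Poisson--Lie groups and moduli spaces of flat connections}, arXiv:1307.2047.

\bibitem{lo} I.~Losev, {\it Quantizations of nilpotent orbits vs $1$-dimensional
representations of $W$-algebras}, arXiv:1004.1669.

\bibitem{lu} K.~Lu, {\it Classification of twisted Yangians as coideal
subalgebras of Yangians}, arXiv:2610.25003.

\bibitem{me} E.~Meinrenken, {\it Clifford algebras and Lie theory}, Springer,
2013.

\bibitem{zh} J.~J.~Zhang, {\it Twisted graded algebras and equivalences of graded
categories}, Proc.~London Math.~Soc. {\bf 72} (1996), 281--311.

\end{thebibliography}
\end{document}
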